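# Necessary and sufficient criterion for restart to shorten record ages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when restart can shorten the mean age of a record. The criterion is necessary and sufficient, covers every distribution of restart times, and allows the time series to have memory and long jumps. Two restart times always suffice. A single (sharp) restart time may not: it is optimal within a tight factor $4/3$ for nearest-neighbor transitions, and within no finite factor in general. For the biased random walk we find the exact phase boundary over all protocols, for every record index. Its critical Péclet number tends to $\sqrt2$, against $1/2$ from the known coefficient-of-variation criterion, and we prove that $\sqrt2$ is universal for weakly biased lattice walks with bounded jumps. In aggregation-shattering processes with heavy-tailed arrivals, restart can shorten the age of any record, however high its index.

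*Introduction.—* Can a collapse bring the next record sooner? If so, how should collapses be timed? Both questions concern the record age, the time for which a record stands. Restart cuts off long unproductive excursions, but it also makes the process climb back to its previous best.

The number of records under restart was studied in [1,2]. Kumar and Pal [3] gave a renewal description of the age $L_R(n)$ of the $n$th record. For nearest-neighbor transitions, they found that infinitesimally weak geometric restart lowers its mean when

$$CV^2>\frac{2\langle T_{n+1}\rangle+1}{\langle L(n)\rangle}-1. \tag{1}$$

Here $T_n$ is the restart-free first-passage time from $0$ to $n$, and $CV$ is the coefficient of variation of $L(n)=T_{n+1}-T_n$. The right side grows with $n$, which suggests that restart is useless for high records. Régnier, Dolgushev and Bénichou [4] later obtained the full age distribution, also for geometric restart and nearest-neighbor steps.

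Equation (1) tests one protocol, and its failure says nothing about the others. For first-passage times the corresponding question is settled, because sharp restart is optimal [5,6] and exact criteria follow [7–9]. Sharp restart can lose its optimality for other objectives, such as an average over targets [10]. We show that it does so for record ages, and we find what replaces it. Proofs are in the Supplemental Material (SM).

*General formalism.—* Let $x_0=0,x_1,x_2,\dots$ be any real-valued random sequence, with running maximum $M_t$. A protocol is any distribution of a restart time $R\in\{1,2,\dots\}$, drawn afresh for each run and independently of the series. As in [3], a run consists of $t=R-1$ ordinary steps and one step that resets the series to $0$. An independent run then begins. An overbar denotes the average over $t$.

Fix $X>0$, and let $T$ be the first time the restart-free series exceeds $X$. Define the restart-free quantities

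$$G_t=\Pr(\text{a record of value $X$ is set by time }t),\qquad w_t=\Pr(M_t=X),$$

$$F_t=\Pr(T\le t),\qquad D_t=\sum_{k<t}w_k,\qquad A_t=1+\langle\min(T,t)\rangle .$$

For continuous values, $G_t$ and $w_t$ are densities in $X$. Given that $X$ occurs as a record, its mean age under restart is (Sec. S1)

$$\langle L_R(X)\rangle=\frac{\overline D+\overline w\;\overline A/\overline F}{\overline G}. \tag{2}$$

We call a series *skip-free* if it is integer-valued and rises by at most one per step. This includes nearest-neighbor transitions, and $X=n$ is then the $n$th record.

For a number $\ell>0$, set

$$K_{st}=(D_s-\ell G_s)F_t+(D_t-\ell G_t)F_s+w_sA_t+w_tA_s .$$

**Result 1.** *For any time series, the following are equivalent.*

1. *Some protocol gives $\langle L_R(X)\rangle<\ell$.*
2. *Some protocol in which $R$ takes at most two values does so.*
3. *With $z^+=\max(z,0)$, there are $s,t\ge0$, possibly equal, such that*

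$$K_{st}+\sqrt{K_{ss}^+K_{tt}^+}<0. \tag{3}$$

With $\ell$ equal to the restart-free mean age, Eq. (3) is the exact criterion for restart to help. The infimum of the $\ell$ that satisfy it is the best attainable mean age $\ell_{\rm opt}$. The case $s=t$ tests sharp restart and gives the best sharp value $\ell_{\rm sharp}$.

**Result 2.** *Every skip-free series obeys*

$$\ell_{\rm opt}\le\ell_{\rm sharp}\le\tfrac43\,\ell_{\rm opt}. \tag{4}$$

*The constant $4/3$ cannot be lowered, even among series for which no sharp protocol helps. For general jumps, $\ell_{\rm sharp}/\ell_{\rm opt}$ is unbounded.*

The two restart times have separate roles. Short runs abandon slow attempts, and occasional long runs make it cheaper to regain the record level.

*Random walks on the 1D lattice.—* Suppose the restart-free age has finite mean $\mu$ and is independent of when the record was set, as for any random walk with positive drift. Let $\rho_t=\langle T-t\mid M_t=X\rangle$ be the mean remaining life of the record. Then $\mu G_t=D_t+w_t\rho_t$, so

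$$\langle L_R(X)\rangle-\mu=\frac{\overline w\;\overline A/\overline F-\overline{w\rho}}{\overline G}. \tag{5}$$

Take steps $+1$ and $-1$ with probabilities $p$ and $q=1-p$, and drift $v=p-q\in(0,1)$. Here $\mu=1/v$ and $CV^2=(1-v^2)/v$, so Eq. (1) becomes $2v^2+(2n+1)v<1$. The region where restart can help is considerably larger.

**Result 3.** *For every $n\ge1$, some protocol shortens the mean age of the $n$th record if and only if*

$$(n+1)v^3+(n^2+n+2)v^2<v+2. \tag{6}$$

*When Eq. (6) holds, sharp restart at any sufficiently large $R\equiv n\pmod 2$ does so.*

The two inequalities give the following critical values of $p$.

| $n$ | 1 | 2 | 4 | 10 | large $n$ |
|---|---|---|---|---|---|
| weak geometric restart, Eq. (1) | 0.640 | 0.593 | 0.554 | 0.524 | $\frac12+\frac1{4n}$ |
| all protocols, Eq. (6) | 0.854 | 0.757 | 0.657 | 0.569 | $\frac12+\frac1{\sqrt2\,n}$ |

(The first row is solved directly from Eq. (1) and differs slightly from the closed form printed in [3].) For large $n$, the range of drifts for which restart can help is wider by a factor $2\sqrt2$.

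*Random walks with longer jumps.—* For jumps of mean $v$ and variance $\sigma^2$, define the Péclet number $\mathrm{Pe}=vX/\sigma^2$. The boundary (6) tends to $\mathrm{Pe}=\sqrt2$, and this value does not depend on the jump law.

Let $p_0$ be a zero-mean distribution on the integers with bounded support and span one (the differences of its support points have greatest common divisor one). Introduce a bias through $p_\epsilon(j)=e^{\epsilon j-\psi(\epsilon)}p_0(j)$, where $\psi$ normalizes.

**Result 4.** *Let $\epsilon\downarrow0$ and the integer $X\to\infty$ with $\mathrm{Pe}\to P\in(0,\infty)$. If $P<\sqrt2$, then for all small $\epsilon$ some sharp protocol shortens the mean age of the record $X$. If $P>\sqrt2$, then for all small $\epsilon$ no protocol does.*

For first passage of drift-diffusion, the known thresholds are $\mathrm{Pe}=1$ for Poissonian restart [11] and $\mathrm{Pe}=2$ for slow sharp restart [8]. The thresholds for record ages are thus $1/2$ and $\sqrt2$.

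*Aggregation-shattering processes.—* In the model of [3], monomers arrive at a site and shattering resets the mass to zero. Let the inter-arrival times $\xi\in\{1,2,\dots\}$ be independent and identically distributed with finite mean, and let each shattering restart the arrival clock. If $\xi$ has finite variance, Eq. (1) fails for all large $n$. With general protocols, the tail of $\xi$ can reverse this conclusion.

**Result 5.** *(a) If $\langle e^{a\xi}\rangle=\infty$ for all $a>0$, then for every $n\ge1$ some sharp protocol shortens the mean age of the $n$th record.*

*(b) If $m^*=\sup_k\langle\xi-k\mid\xi>k\rangle$ is finite, no protocol does so for $n\ge m^*-2$. For geometric arrivals, no protocol does so for any $n$.*

Part (a) covers discretized lognormal and stretched-exponential laws, all of whose moments are finite. Part (b) extends to every protocol the slowdown that [3] found for three shattering distributions.

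*Conclusions.—* Equation (3) decides, from restart-free data alone, whether restart can shorten a mean record age. It gives up the assumptions of weak restart, geometric restart times and nearest-neighbor steps. For the biased walk the answer reduces to the cubic inequality (6), whose weak-drift limit is universal.

These results concern means, and protocols that do not observe the series. For long jumps, records are labeled by value rather than index. Results 3–5 fix the sign of the best achievable change, and the gain can be very small when it requires long restart times.

---

# Supplemental Material

Section S1 fixes conventions and derives Eq. (2). Sections S2–S6 prove Results 1–5 in order.

## S1. Notation and the mean record age

Write $\omega_t=\Pr(R=t+1)$. We consider protocols with $0<\overline G<\infty$, for which conditioning on the record $X$ makes sense. The mean age is infinite if $\overline F=0$. The second term of Eq. (2) is zero if $\overline w=0$. Equation (2) is unchanged when the weights $\omega_t$ are rescaled, so they need not be normalized.

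Let $T^R$ be the time to exceed $X$ under restart. The renewal formula $\langle T^R\rangle=\langle\min(T,R)\rangle/\Pr(T<R)$ [6,12], together with $\min(T,t+1)=\min(T,t)+\mathbb 1(T>t)$, gives

$$1+\langle T^R\rangle=\overline A/\overline F .$$

A run sets the overall record $X$ exactly when all earlier runs stayed below $X$ and it sets $X$ as a record of its own. These two events are independent. Summed over runs, the first contributes the same factor to the probability of the record and to its expected age, and so cancels.

The second event has probability $\overline G$. On it, the age counts the times $k<t$ with $M_k=X$, which contribute $\overline D$. If $M_t=X$, the age also includes the reset step and an independent copy of $T^R$, which contribute $\overline w\,\overline A/\overline F$. This proves Eq. (2).

For continuous values, the same argument applies to records in $dX$. Densities are taken with respect to a common reference measure, and the statements hold for almost every $X$.

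For skip-free series, $G_t=\Pr(T_n\le t)=F_t+w_t$. We then write

$$B_t=A_t-D_t=1+\langle\min(T_n,t)\rangle .$$

## S2. The exact criterion

**1 implies 2.** Suppose $\langle L_R(X)\rangle<\ell$. If $\overline w=0$, some $t$ has $w_t=0$ and $D_t<\ell G_t$. Then $G_t>0$, hence $F_t>0$, and sharp restart with this $t$ works.

Otherwise $\lambda=\overline A/\overline F$ is finite. Put

$$a_t=A_t-\lambda F_t,\qquad b_t=D_t+\lambda w_t-\ell G_t .$$

Both are absolutely summable against $\omega$, with $\overline a=0$ and $\overline b<0$. We use the classical splitting of a zero-mean law into two-point laws, familiar from the Skorokhod embedding:

$$\sum_{s:\,a_s<0}\ \sum_{t:\,a_t>0}\omega_s\omega_t\,(a_tb_s-a_sb_t)=\overline{a^+}\sum_{t:\,a_t\ne0}\omega_tb_t .$$

Hence either some $t$ has $a_t=0$ and $b_t<0$, or some pair with $a_s<0<a_t$ has $a_tb_s-a_sb_t<0$. Take that single $t$, or give $s$ and $t$ the weights $a_t$ and $-a_s$.

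The new protocol again has $\overline a=0$ and $\overline b<0$. Thus $\overline F>0$, $\overline A/\overline F=\lambda$ and $\overline D+\lambda\overline w<\ell\,\overline G$. Its mean age is below $\ell$. The implication from 2 to 1 is trivial.

**2 is equivalent to 3.** For weights $\alpha,\beta\ge0$ on $s,t$,

$$2\left[(\overline D-\ell\,\overline G)\overline F+\overline w\,\overline A\right]=\alpha^2K_{ss}+2\alpha\beta K_{st}+\beta^2K_{tt}.$$

The left side is negative exactly when $\overline F,\overline G>0$ and the mean age is below $\ell$. A negative diagonal entry is Eq. (3) with $s=t$. If both diagonal entries are nonnegative, the right side equals

$$\left(\alpha\sqrt{K_{ss}}-\beta\sqrt{K_{tt}}\right)^2+2\alpha\beta\left(K_{st}+\sqrt{K_{ss}K_{tt}}\right).$$

This is negative for some $\alpha,\beta\ge0$ if and only if Eq. (3) holds. ∎

## S3. Performance of sharp restart

### A. The bound

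Fix a finite $\ell$ with $0<\ell\le\ell_{\rm sharp}$, and a protocol with finite mean age. With $\phi=\overline F/\overline G\in(0,1]$, Eq. (2) reads

$$\overline F\,\langle L_R(n)\rangle=\overline{A-\phi B}.$$

For $G_t>0$, put $\phi_t=F_t/G_t$. The function $z\mapsto A_t-zB_t$ is linear and decreasing. It is at least $\ell F_t$ at $z=\phi_t$, and it is nonnegative at $z=1$. So $A_t-\phi B_t\ge\ell F_t$ when $\phi_t\ge\phi$. This settles the case $\phi=1$, where all relevant $\phi_t$ equal one.

When $\phi_t<\phi<1$, interpolation gives

$$A_t-\phi B_t\ge\ell F_t\frac{1-\phi}{1-\phi_t}=\ell F_t-\ell G_t\frac{\phi_t(\phi-\phi_t)}{1-\phi_t}\ge\ell F_t-\frac{\ell\phi^2w_t}{4(1-\phi)}.$$

The last step is $4xy\le(x+y)^2$ with $x=\phi-\phi_t$ and $y=\phi_t(1-\phi)$. The final bound therefore holds for every $t$, trivially so if $G_t=0$. Averaging it with $\overline w=(1-\phi)\overline G$ gives

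$$\langle L_R(n)\rangle\ge\ell(1-\phi/4)\ge3\ell/4 .$$

### B. Tightness

Take $X=1$, an integer $b\ge3$ and $\delta=3/b^2$. Let the series climb $0\to1\to2$, with $(T_1,L)$ equal to $(1,1)$, $(1,2)$ or $(3,b)$ with probabilities $\delta(1-1/b)$, $\delta/b$ and $1-\delta$. The restart-free mean age is less than $b$, and asymptotic to $b$ as $b\to\infty$.

Sharp restart gives a mean age that is:

- infinite for $t=1$;
- $1+b^2/(b-1)$ for $t=2$;
- at least $3(1-\delta)/\delta=b^2-3$ for $3\le t\le b+2$;
- the restart-free value for $t\ge b+3$.

So no sharp protocol helps. Now give $t=2$ and $t=b+3$ the weights $1$ and $\delta$. Then $\overline G=2\delta$, $\overline F\sim2\delta$, $\overline A\to3$, $\overline D\sim\delta b$ and $\overline w=\delta/b$. The mean age is asymptotic to $b/2+b/4=3b/4$.

### C. Long jumps

Lower the probability of the third outcome to $\delta$. With the remaining probability $1-2\delta$, let the series jump from $0$ to $2$ at time $b+3$.

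The sharp values for $t\le2$ are unchanged. They are at least $b^2/2$ for $3\le t\le b+2$, and exceed $b/2$ afterwards. The weights $1$ and $1/b$ on $t=2$ and $t=b+3$ give $\overline G\sim\delta$, $\overline F\sim1/b$, $\overline A\to4$, $\overline D\sim2\delta$ and $\overline w=\delta/b$. This mean age tends to $6$, while $\ell_{\rm sharp}\ge b/2$. ∎

## S4. Phase boundary for the biased random walk

### A. A bound on the cost of starting over

Consider any integer-valued walk with bounded jumps, drift $v>0$ and variance $\sigma^2$. For integer $X$ and $F_t>0$, we claim

$$\frac{A_t}{F_t}\ge1+\frac{X+1}{v}-\frac{\sigma^2}{4v^2}\min\left(1,\frac{\langle T\rangle}{R}\right),\qquad R=t+1. \tag{S1}$$

Let $\theta=\min(T,t)$ and $Z=x_\theta-v\theta$. Wald's identities give $\langle Z\rangle=0$ and $\langle Z^2\rangle=\sigma^2\langle\theta\rangle$. With $b=-\langle x_t+v\mid T>t\rangle$, the first yields

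$$vA_t\ge(X+1+v)F_t-b(1-F_t).$$

This proves the claim if $F_t=1$ or $b\le0$. Otherwise, $\langle Z\mid T>t\rangle=-(b+vR)$. The variance of $Z$ is at least that of its conditional mean given $\mathbb 1(T>t)$, so

$$\sigma^2\langle\theta\rangle\ge(b+vR)^2\,\frac{1-F_t}{F_t}\ge4bvR\,\frac{1-F_t}{F_t}.$$

Since $\langle\theta\rangle\le\min(R,\langle T\rangle)$, Eq. (S1) follows.

In the rest of this section the steps are $\pm1$, $X=n$ and $N=n+1$. Then $\langle T\rangle=N\mu$ and $\sigma^2/v^2=\mu^2-1$.

### B. Only one parity matters

We may assume $\overline F>0$. Equation (2) becomes $\langle L_R(n)\rangle=\overline A/\overline F-\overline B/\overline G$.

Split the weight of every $t\equiv n\pmod2$ equally between $t-1$ and $t+1$, with all quantities set to zero at $t=-1$. Since $T\ne t$, this leaves $\overline A$ unchanged and does not decrease $\overline F$. Since $T_n\ne t+1$, it lowers $\overline B$ and $\overline G$ by the same amount, the sum of $\omega_t\Pr(T_n=t)/2$ over these $t$. As $\overline B\ge\overline G$, their ratio does not decrease.

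The mean age therefore does not increase, and we may assume $t\equiv N\pmod 2$. Such times with $t<N$ have $w_t=F_t=0$. It remains to study $t=N+2k$ with $k\ge0$.

### C. Two monotone quantities

The ballot formula $\Pr(T_n=n+2j)=\frac n{n+2j}\binom{n+2j}{j}p^{n+j}q^j$ gives

$$\frac{\Pr(T_N=N+2j)}{\Pr(T_n=n+2j)}=\frac{Np}{n}\,\frac{n+2j}{N+j},$$

which increases with $j$. Summing the numerator and denominator over $j\le k$ gives $F_t$ and $G_t$. Hence $F_t/G_t$ increases with $k$, and **$w_t/F_t$ decreases**.

Given $M_t=n$, the distance $y=n-x_t$ lies in $\{1,3,\dots,2k+1\}$. Denote its conditional mean by $y_t$, so that $\rho_t=\mu(1+y_t)$. By reflection, the number of paths with this maximum and endpoint is

$$\binom tm-\binom t{m-1}=\frac{N+y}{R}\binom Rm,\qquad m=\frac{R-N-y}{2}.$$

So $y$ has weights $(N+y)h(y)$, where $h(y)=\binom Rm(q/p)^{y/2}$ satisfies

$$p\,(R+N+y+2)\,h(y+2)=q\,(R-N-y)\,h(y). \tag{S2}$$

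The ratio $h(y+2)/h(y)$ increases with $R$ towards $q/p$. The law of $y$ thus increases in likelihood-ratio order, and **$\rho_t$ increases**. By dominated convergence, $y_t$ tends to the mean under the weights $(N+y)(q/p)^{y/2}$ on odd $y\ge1$:

$$y_\infty=\mu+\frac{\mu^2-1}{N+\mu},\qquad\rho_\infty=\mu(1+y_\infty).$$

Clearing denominators shows that Eq. (6) is equivalent to $\rho_\infty>1+N\mu$.

### D. Distance from the limit

Let $g(y)=\mu(y-1)(y+c)$ with $c=2\mu+n-y_\infty$. Comparing coefficients gives

$$q\,g(y+2)-p\,g(y)=(N+y)(y_\infty-y).$$

Multiply Eq. (S2) by $g(y+2)$ and sum over $y$. The boundary terms vanish because $g(1)=0$ and $R-N-y=0$ at $y=2k+1$. We obtain the Stein-type identity

$$R\,(y_\infty-y_t)=\langle p\,g(y)+q\,g(y+2)\mid M_t=n\rangle .$$

Since $y_\infty<2\mu$, we have $c>n$ and $g(y)\ge N\mu(y-1)$. The right side is therefore at least $N\mu(y_t-v)$. Rearranging and using $y_\infty\ge\mu$,

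$$\rho_\infty-\rho_t\ge\mu(y_\infty-v)\frac{N\mu}{R+N\mu}\ge\frac{\mu^2-1}{2}\min\left(1,\frac{N\mu}{R}\right). \tag{S3}$$

### E. Proof of Result 3

Suppose $\rho_\infty>1+N\mu$. Since $A_t/F_t\to1+N\mu$, Eq. (5) is negative for sharp restart at every large $t=N+2k$.

Suppose instead $\rho_\infty\le1+N\mu$. Equations (S1) and (S3) give $F_t\rho_t\le A_t$ for every $t=N+2k$. Under the weights $\omega_tF_t$, the decreasing function $w_t/F_t$ and the increasing function $\rho_t$ have nonpositive covariance (Chebyshev's sum inequality). Hence

$$\overline{w\rho}\;\overline F\le\overline w\;\overline{F\rho}\le\overline w\;\overline A .$$

By Eq. (5), no protocol helps. ∎

## S5. Universality of the threshold

Set $u=2\psi(\epsilon)\sim v^2/\sigma^2$ and use the scaled time $s=ut$. Then $\epsilon X\to P$ and $uX/v\to P$. For $i=0,1$, define

$$f(s)=\frac{P\,e^{-(P-s)^2/2s}}{\sqrt{2\pi s^3}},\qquad\Phi(s)=\int_0^sf(r)\,dr,$$

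$$\Pi_i(s)=\int_s^\infty\frac{(r-s)^ie^{-r/2}}{\sqrt{2\pi r^3}}\,dr,\qquad I_i(s)=\int_0^sf(r)\,\Pi_i(s-r)\,dr,\qquad Y=\frac{I_1}{I_0}.$$

### A. Estimates uniform in time

We show that for each $s_0>0$, uniformly in $s\ge s_0$,

$$F_t\sim\Phi(s),\qquad w_t\sim c_0\sqrt u\,I_0(s),\qquad u\rho_t\sim Y(s). \tag{S4}$$

Here and below the $c_j$ are positive constants. The first relation follows from Donsker's theorem, since $\Phi$ is a continuous distribution function and $\Phi(s_0)>0$.

For the others we use two known limits for the unbiased walk $p_0$, of variance $\sigma_0^2$ (see [13], which also credits Alili–Doney and Bryn-Jones–Doney for these cases):

- The first time $L$ with $x_L>0$ has $\Pr_0(L=k)\sim c_1k^{-3/2}$.
- For each $a>0$, uniformly in $k\ge aX^2$ as $X\to\infty$,
$${\Pr}_0(x_1,\dots,x_k>0,\ x_k=X)\sim c_2Xk^{-3/2}e^{-X^2/2\sigma_0^2k}.$$

The second combines the lattice theorems of [13] for $X\asymp\sqrt k$ and $X=o(\sqrt k)$ with the renewal theorem. Their constants agree because both apply when $X/\sqrt k\to0$ slowly. By time reversal, its left side is the probability of a record of value $X$ at time $k$.

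Let $\gamma_k$ be that probability for the biased walk, and put $Q^{(i)}_m=u^i\langle(L-m)^i\,\mathbb 1(L>m)\rangle$. The Markov property gives

$$w_t\,(u\rho_t)^i=\sum_{k\le t}\gamma_k\,Q^{(i)}_{t-k}. \tag{S5}$$

The bias multiplies the probability of a $k$-step path by $e^{\epsilon x_k-uk/2}$, and $x_L$ is bounded. So, uniformly in $uk\ge a$ and $um\ge a$,

$$\gamma_k\sim c_3\,u f(uk),\qquad Q^{(i)}_m\sim c_4\sqrt u\,\Pi_i(um).$$

For all $m$ we also have $Q^{(0)}_m\le C(m+1)^{-1/2}$ and $Q^{(1)}_m\le C\sqrt u$.

Take $a<\min(1,s_0,P)/2$ and split the sum (S5) into three ranges. The constants $C,C'$ below may depend on $s_0$, but not on $a$ or $s$.

1. *$uk<a$.* Kolmogorov's maximal inequality bounds the total of these $\gamma_k$ by $Ca$. They contribute at most $Ca\sqrt u\,\Pi_i(s-a)\le C'a\sqrt u\,I_i(s)$, because $I_i(s)\ge\Pi_i(s-a)\int_{s_0/2}^{s_0}f$.
2. *$u(t-k)<a$.* The derivative of $\ln f$ is bounded on $[s_0/2,\infty)$. These terms thus contribute at most $C\sqrt{au}\,f(s)\le C'\sqrt{au}\,I_i(s)$, where the last step restricts the integral $I_i$ to $s-r\le s_0/2$.
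3. *The rest.* The derivatives of $\ln f$ and $\ln\Pi_i$ are bounded on $[a/2,\infty)$. The Riemann sum therefore matches $c_3c_4\sqrt u$ times its integral with relative error $o(1)$, uniformly in $s$.

The first two bounds also hold for the corresponding parts of $\sqrt u\,I_i$. Letting $\epsilon\to0$ and then $a\to0$ proves Eq. (S4).

### B. The limiting functions

With Laplace variable $z$ and $\kappa=\sqrt{1+2z}$, the transforms of $f$ and $\Pi_i$ are $e^{-P(\kappa-1)}$ and $2(1+\kappa)^{-i-1}$. It follows that

$$I_0(s)=-\partial_P\Phi(s)=\int_0^s\left(\frac Pr-1-\frac1P\right)f(r)\,dr .$$

The bracket decreases with $r$, so $I_0/\Phi$ decreases with $s$.

Writing $(1+\kappa)^{-i-1}=\int_0^\infty y^ie^{-(1+\kappa)y}dy$ and inverting gives

$$I_i(s)=\frac{2e^{P-s/2}}{\sqrt{2\pi s^3}}\int_0^\infty y^i(P+y)\,h(y)\,dy,\qquad h(y)=e^{-y-(P+y)^2/2s}.$$

Thus $Y(s)$ is the mean of $y$ under the weight $(P+y)h(y)$. By likelihood-ratio ordering, it increases to

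$$Y_\infty=\frac{P+2}{P+1}.$$

This exceeds $P$ exactly when $P<\sqrt2$.

The polynomial $g(y)=y(y+PY_\infty)$ obeys $g'-g=(P+y)(Y_\infty-y)$. From $\int_0^\infty(gh)'dy=0$ we get $s(Y_\infty-Y)=\langle g\rangle\ge PY$. Therefore

$$Y_\infty-Y(s)\ge\frac{P\,Y_\infty}{s+P}\ge\frac12\min\left(1,\frac Ps\right). \tag{S6}$$

### C. Proof of Result 4

**Case $P<\sqrt2$.** At fixed $s$, Donsker's theorem gives $uA_t/F_t\to\int_0^s(1-\Phi)\,dr/\Phi(s)$. This tends to $P<Y_\infty$ as $s\to\infty$. Fix $s$ so large that it is below $Y(s)$. By Eqs. (5) and (S4), sharp restart with $t=\lfloor s/u\rfloor$ helps for small $\epsilon$.

**Case $P>\sqrt2$.** Put $\Delta=P-Y_\infty>0$. Call $t$ *early* if $ut<s_0$, and *late* otherwise.

For early $t$, Eq. (S5) gives $u\rho_t\le C/\Pi_0(s_0)$ for small $\epsilon$, with $C$ independent of $s_0$. Also $\sigma^2\langle\theta\rangle=\langle Z^2\rangle\ge(X-vt)^2F_t$, so $uA_t\ge[(P-s_0)^2-o(1)]F_t$. Since $\Pi_0(0^+)=\infty$ and $P>1$, we can fix $s_0$ so that, for small $\epsilon$,

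$$u\rho_t\le1,\qquad uA_t\ge PF_t\qquad(t\text{ early}). \tag{S7}$$

Bounded jumps give $u\langle T\rangle\to P$. So Eqs. (S1) and (S6) give, uniformly in $t$,

$$uA_t\ge\left[P-\tfrac14\min(1,P/s)-o(1)\right]F_t\ge\left[Y(s)+\Delta-o(1)\right]F_t. \tag{S8}$$

Suppose a protocol helps, so that $\overline{w(\rho-\lambda)}>0$ with $\lambda=\overline A/\overline F$. By Eq. (S8), $u\lambda\ge P-\frac14-o(1)>1$. Early times therefore contribute nothing positive, and

$$u\lambda<\frac{\sum_{\rm late}\omega_tw_t\,u\rho_t}{\sum_{\rm late}\omega_tw_t}\le y^*+o(1),\qquad y^*=\frac{\sum_{\rm late}\omega_t\Phi(ut)Y(ut)}{\sum_{\rm late}\omega_t\Phi(ut)}.$$

The second inequality uses Eq. (S4) and Chebyshev's sum inequality for $I_0/\Phi$ and $Y$.

On the other hand, Eqs. (S4) and (S8) give

$$\sum_{\rm late}\omega_t\,uA_t\ge[y^*+\Delta-o(1)]\sum_{\rm late}\omega_tF_t .$$

The same holds for the early sum by Eq. (S7), since $P\ge y^*+\Delta$. Hence $u\lambda\ge y^*+\Delta-o(1)$. All errors are uniform in the protocol, so the two bounds on $u\lambda$ contradict each other for small $\epsilon$. ∎

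## S6. Aggregation-shattering processes

Here $T_n=\xi_1+\dots+\xi_n$ and $\mu=\langle\xi\rangle$, and Eq. (5) applies.

**(a)** Each $\rho_t$ is finite and $A_t/F_t\to1+(n+1)\mu$. It therefore suffices to show that $\rho_t$ is unbounded. Suppose that $\rho_t\le C$ whenever $w_t>0$.

The Efron–Stein inequality [14] states that $\operatorname{Var}U\le\frac12\sum_i\langle(U-U_i)^2\rangle$ for a function $U$ of independent variables, where $U_i$ has the $i$th variable resampled. Take $U=\mathbb 1(T_n>t)$, with $\xi_{n+1}$ as the resampled value. By symmetry, $\langle(U-U_i)^2\rangle=2\Pr(U=0,U_i=1)$. This event implies $T_n\le t<T_{n+1}$, so

$$G_t(1-G_t)\le n\,w_t .$$

For large $t$ we have $G_t\ge1/2$, and hence $1-G_t\le2nw_t$. The tail sum $S_t=\sum_{k\ge t}w_k\le\mu$ then satisfies

$$S_t=w_t\rho_t+\mu(1-G_t)\le(C+2n\mu)(S_t-S_{t+1}).$$

So $S_t$ decays exponentially. Since $\Pr(\xi>t)\le1-G_t\le2nS_t$, the variable $\xi$ has an exponential moment, contrary to assumption.

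**(b)** Conditioning on $T_n$ gives $\rho_t\le m^*$. Since $T\ge n+1$, we have $A_t\ge(n+2)F_t$. Equation (5) is therefore nonnegative when $n+2\ge m^*$.

For geometric arrivals $\rho_t=\mu$, so $A_t\ge D_t=\mu(G_t-w_t)=\mu F_t$. Equation (5) is then nonnegative for every $n$. ∎
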